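\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pic}{Pic}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Symmetric products of open Riemann surfaces]
{Proper holomorphic mappings between symmetric products of open Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the proper holomorphic mappings onto the symmetric products of an open Riemann surface $Y$ are induced by mappings of surfaces, in all dimensions, if and only if $Y$ is not an affine algebraic curve. For a domain $D\subset\CC$ and a fixed dimension $n\ge2$, the exact condition is that $D$ omits at least $n+2$ points.
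\end{abstract}

\maketitle

\section{Introduction}
Let $Y$ be a Riemann surface and let $n\ge2$. All surfaces are connected, and \emph{open} means non-compact. Denote by $S_n(Y)$ the quotient of $Y^n$ by the permutations of coordinates, and by $\pi_n:Y^n\to S_n(Y)$ the quotient mapping. Then $S_n(Y)$ is a complex manifold, whose points are the effective divisors of degree $n$ on $Y$, and $\pi_n$ is proper. For the unit disc $\DD$ one gets the symmetrized polydisc $\GG_n=S_n(\DD)$. A holomorphic mapping $f:X\to Y$ \emph{induces} the holomorphic mapping $S_n(f):S_n(X)\to S_n(Y)$ given by
\[
S_n(f)\big(\pi_n(x_1,\dots,x_n)\big)=\pi_n\big(f(x_1),\dots,f(x_n)\big).
\]

We call an open surface \emph{algebraic of type $(g,k)$} if it is biholomorphic to a compact surface of genus $g$ with $k$ points removed, $1\le k<\infty$. Consider the condition
\begin{equation}\label{eq:star}
\text{$Y$ is not algebraic, or $Y$ is of type $(g,k)$ with $g+k\ge n+3$.}
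\tag{$*$}
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:1}
Let $X$ and $Y$ be open Riemann surfaces, $n\ge2$, and let $Y$ satisfy \eqref{eq:star}. A holomorphic mapping $F:S_n(X)\to S_n(Y)$ is proper if and only if $F=S_n(f)$ for a proper holomorphic mapping $f:X\to Y$. In this case $F$ is biholomorphic exactly when $f$ is.
\end{theorem}

Nothing is assumed about $X$. The surface $Y$ may have infinite genus, an arbitrary ideal boundary, and no non-constant bounded holomorphic functions. Theorem~\ref{thm:1} will be deduced from a statement about Cartesian products.

\begin{theorem}\label{thm:2}
Let $X_1,\dots,X_n$ and $Y$ be open Riemann surfaces, $n\ge2$, and let $Y$ satisfy \eqref{eq:star}. A holomorphic mapping $F:X_1\times\dots\times X_n\to S_n(Y)$ is proper if and only if there are proper holomorphic mappings $f_j:X_j\to Y$ such that
\[
F(x_1,\dots,x_n)=\pi_n\big(f_1(x_1),\dots,f_n(x_n)\big),\quad x_j\in X_j.
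\]
\end{theorem}

For every algebraic surface both conclusions fail once $n$ is large.

\begin{theorem}\label{thm:3}
Let $Y$ be algebraic of type $(g,k)$ and let $n\ge2$. If $g=0$ and $n\ge k-2$, or if $g\ge1$ and $n\ge2g+k$, then $S_n(Y)$ has an automorphism which is not induced by any holomorphic mapping $Y\to Y$.
\end{theorem}

A domain in $\CC$ which omits exactly $m<\infty$ points is of type $(0,m+1)$, and a domain with infinite complement is not algebraic. So Theorems~\ref{thm:1} and~\ref{thm:3} give two characterizations.

\begin{cor}\label{cor:4}
{\rm(a)} Let $Y$ be an open Riemann surface. All proper holomorphic self-mappings of all $S_n(Y)$, $n\ge2$, are induced if and only if $Y$ is not algebraic.

{\rm(b)} Let $D\subset\CC$ be a domain and let $n\ge2$. All proper holomorphic self-mappings of $S_n(D)$ are induced if and only if $\#(\CC\setminus D)\ge n+2$.
\end{cor}

The only pairs $(Y,n)$ that we do not decide are those with $Y$ algebraic, $g\ge1$ and $g+k-2\le n\le 2g+k-1$.

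For the unit disc Theorems~\ref{thm:1} and~\ref{thm:2} are due to Edigarian and Zwonek \cite{EZ}, after the case $n=2$ in \cite{Edi}. Chakrabarti and Gorai \cite{CG} extended them to bounded plane domains. The most general earlier result known to us is that of Bharali, Biswas, Divakaran and Janardhanan \cite{BBDJ}. There $Y$ is the complement of finitely many disjoint closed discs with $\mathcal C^2$ boundaries in a compact surface, and each $X_j$ is the complement of a non-discrete set in a compact surface. For compact surfaces see \cite{CS}.

The proofs in \cite{EZ,CG,BBDJ} adapt the method of Remmert and Stein \cite{RS}, and they need normal families of mappings into $S_n(Y)$. These are not available under \eqref{eq:star}. For instance, $S_n(D)$ contains entire curves if $\#(\CC\setminus D)<2n$ (see \cite{Zwo}), and so does $S_2(Y)$ for the surface $w^2=\sin z$ of infinite genus. We replace normality by a uniform bound for the valence of $F$ on coordinate discs (Proposition~\ref{prop:7}). It is derived from Bell's transformation rule for the Bergman kernel \cite{Bell1}, in the spirit of \cite{Bell2}. The proof is then completed by a variant of the Remmert--Stein argument, or by a computation of the kind used in the Lie--Wirtinger theory of double translation manifolds (see \cite{Lit}).

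\section{Proofs}

For a holomorphic form $\Theta=a\,dz_1\wedge\dots\wedge dz_m$ of top degree on a complex manifold $N$, let $|\Theta|^2$ be the measure $|a|^2d\lambda$, where $\lambda$ is the Lebesgue measure. For a pluriharmonic function $h$ on $N$, let $A^2(N,h)$ be the Hilbert space of such forms with $\int_N|\Theta|^2e^{-h}<\infty$, and put $A^2(N):=A^2(N,0)$. Values of forms at points are taken in fixed local coordinates. By a \emph{disc} in a Riemann surface we mean a set which is the unit disc in a chart defined near its closure.

\begin{lemma}\label{lem:5}
Let $Y$ be an open surface satisfying \eqref{eq:star}.

{\rm(a)} There is a harmonic function $h$ on $Y$ with $\dim A^2(Y,h)\ge n+1$.

{\rm(b)} There are $n+2$ linearly independent holomorphic $1$-forms on $Y$, each of which either lies in $A^2(Y)$ or equals $\partial u$, where $u$ is harmonic on $Y$ and
\begin{equation}\label{eq:flux}
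\int_Y\rho(u)\,du\wedge *du\le2\pi\int_\RR\rho(s)\,ds\quad\text{for all Borel functions }\rho\ge0.
\end{equation}

{\rm(c)} If $Y$ carries a non-constant bounded holomorphic function, then $A^2(Y)\ne\{0\}$.
\end{lemma}

\begin{proof}
If $Y$ has infinite genus, then $\dim A^2(Y)=\infty$, which gives all three claims. We recall the classical reason (cf.\ \cite{AS}). For every $m$, a system of $m$ handles yields closed real $1$-forms $\beta_1,\dots,\beta_{2m}$ with compact supports and $\det[\int\beta_a\wedge\beta_b]\ne0$. The orthogonal projection $\tau_a$ of $\beta_a$ onto the harmonic forms differs from $\beta_a$ by an $L^2$-limit of differentials of compactly supported functions. Hence $\int\tau_a\wedge\beta_b=\int\beta_a\wedge\beta_b$, and the $2m$ forms $\tau_a+i*\tau_a\in A^2(Y)$ are independent over $\RR$.

A surface of finite genus is biholomorphic to a domain in a compact surface \cite{Boc}. So in the remaining case, by \eqref{eq:star}, we may assume that $Y\subset R\setminus\{a_1,\dots,a_k\}$, where $R$ is compact of genus $g$, $k\ge1$ and $g+k\ge n+3$. For $l<k$ let $u_l$ be a harmonic function on $R\setminus\{a_l,a_k\}$ which equals $-\log|z|+O(1)$ near $a_l$ and $\log|z|+O(1)$ near $a_k$, in coordinates centred at these points. Its flux through each regular level set is $2\pi$, so the co-area formula gives \eqref{eq:flux}. A basis of the holomorphic forms on $R$, together with $\partial u_1,\dots,\partial u_{k-1}$, consists of $g+k-1\ge n+2$ independent forms. This proves (b).

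These forms have at most simple poles. Those of their linear combinations which have no pole at $a_k$ form a space of dimension at least $n+1$. Put $h:=\frac1k\sum_{l<k}u_l$. Then $e^{-h}$ is comparable to $|z|^{1/k}$ near $a_l$, $l<k$, and to $|z|^{-(k-1)/k}$ near $a_k$. So that space lies in $A^2(Y,h)$, which proves (a).

If $g\ge1$, then (c) is clear. If $R=\PP^1$, we may assume that $\infty\in Y$ and that the bounded function $\phi$ vanishes at $\infty$. Then $\phi^2dz\in A^2(Y)$.
\end{proof}

Until the end of the proof of Theorem~\ref{thm:2} we assume \eqref{eq:star} and fix a proper holomorphic mapping
\[
F:Z:=X_1\times\dots\times X_n\to S_n(Y).
\]
Put $Z_j:=\prod_{l\ne j}X_l$, so that $Z=X_j\times Z_j$. Since $Z$ is Stein, the fibres of $F$ are finite. Thus $F$ is a finite branched covering of $S_n(Y)$. Let $Z^\circ$ be the set of points $x$ at which $F$ is locally biholomorphic and $F(x)$ consists of $n$ distinct points. Its complement is a proper analytic subset. Locally in $Z^\circ$ we have $F=\pi_n\circ(y_1,\dots,y_n)$, where $(y_1,\dots,y_n)$ is locally biholomorphic. We call the $y_i$ the \emph{branches} of $F$.

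A holomorphic $1$-form $\omega$ on $Y$ defines a holomorphic $1$-form $\tilde\omega$ on $S_n(Y)$. Locally it is the differential of the sum of the values of a primitive of $\omega$ at the points of the divisor. Put $\hat\omega:=F^*\tilde\omega$. On $Z^\circ$ we have $\hat\omega=\sum_iy_i^*\omega$.

\begin{lemma}\label{lem:6}
There are an $(n+1)$-dimensional space $V$ of holomorphic $1$-forms on $Y$, finite-dimensional spaces $W_j$ of holomorphic $1$-forms on $X_j$, and a function $\psi\in\OO(Z)$ such that
\[
e^{-\psi}\,\hat\omega_1\wedge\dots\wedge\hat\omega_n\in W_1\otimes\dots\otimes W_n,\quad\omega_1,\dots,\omega_n\in V.
\]
\end{lemma}

\begin{proof}
Take $h$ from Lemma~\ref{lem:5}(a). The formula $\tilde h(\pi_n(y)):=\sum_ih(y_i)$ defines a pluriharmonic function on $S_n(Y)$. Put $H:=\tilde h\circ F$. Fix a point of $Z$, and let $h_j$ be the restriction of $H$ to the copy of $X_j$ through this point. Loops in these copies generate the fundamental group of $Z$, so the closed form $d^c(H-\sum_jh_j(x_j))$ has no periods. Hence
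\[
H=\sum_jh_j(x_j)+2\operatorname{Re}\psi,\quad\psi\in\OO(Z).
\]
Multiplication by $e^{-\psi}$ maps $A^2(Z,H)$ isometrically onto $A^2(Z,\sum h_j)$. By Fubini's theorem, the reproducing kernel of the latter space is the product of the kernels of the spaces $A^2(X_j,h_j)$. So the element $K^Z_\xi\in A^2(Z,H)$ which represents evaluation at $\xi\in Z$ has the form
\begin{equation}\label{eq:prod}
K^Z_\xi=e^{\psi}\,\alpha_1(x_1)\wedge\dots\wedge\alpha_n(x_n),\quad\alpha_j\in A^2(X_j,h_j).
\end{equation}

For $w\in Y$ let $K_w\in A^2(Y,h)$ represent evaluation at $w$. For distinct points $w_1,\dots,w_n\in Y$ put $\Omega:=\tilde K_{w_1}\wedge\dots\wedge\tilde K_{w_n}$. The coefficient of $\pi_n^*\Omega$ is $\det[K_{w_l}(y_i)]$, so $\Omega\in A^2(S_n(Y),\tilde h)$. For any $\Theta$ in this space the coefficient of $\pi_n^*\Theta$ is antisymmetric, and therefore
\[
\langle\Theta,\Omega\rangle=\frac1{n!}\langle\pi_n^*\Theta,\pi_n^*\Omega\rangle=(\pi_n^*\Theta)(w_1,\dots,w_n).
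\]

Now we argue as in \cite{Bell1}. The operator $F^*:A^2(S_n(Y),\tilde h)\to A^2(Z,H)$ is bounded. Its adjoint is the trace $F_*$, where $F_*\Xi$ is the sum of the pull-backs of $\Xi$ by the local inverses of $F$. This sum is square integrable with respect to $e^{-\tilde h}$, so it extends holomorphically across the critical values. Suppose that $p:=\pi_n(w_1,\dots,w_n)$ is a regular value of $F$. Then
\[
\langle\Xi,F^*\Omega\rangle=\langle F_*\Xi,\Omega\rangle=\sum_{\xi\in F^{-1}(p)}c_\xi\,\Xi(\xi),\quad\Xi\in A^2(Z,H),
\]
with constants $c_\xi$ independent of $\Xi$. Thus $F^*\Omega=\sum\bar c_\xi K^Z_\xi$. By \eqref{eq:prod}, $e^{-\psi}F^*\Omega$ is a finite sum of decomposable tensors.

Finally, choose $w_0,\dots,w_n\in Y$ such that $K_{w_0},\dots,K_{w_n}$ are linearly independent and any $n$ of the points form a regular value of $F$. Both conditions hold on a dense open subset of $Y^{n+1}$. Let $V$ be the span of the $K_{w_i}$. The forms $\tilde\omega_1\wedge\dots\wedge\tilde\omega_n$, $\omega_i\in V$, are linear combinations of the corresponding $n+1$ forms $\Omega$, and the lemma follows.
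\end{proof}

The next estimate is the key to Theorem~\ref{thm:2}.

\begin{prop}\label{prop:7}
Let $1\le j\le n$ and let $U$ be a disc in $X_j$. There are a constant $M$ and a proper analytic subset $E_j\subset Z_j$ such that, for every $x'\in Z_j\setminus E_j$, all but finitely many points of $\overline U\times\{x'\}$ lie in $Z^\circ$, and
\begin{equation}\label{eq:val}
\int_U\sum_{i=1}^ny_i(\cdot,x')^*\theta\le M\int_Y\theta
\end{equation}
for every non-negative Borel $2$-form $\theta$ on $Y$.
\end{prop}

\begin{proof}
Take $V$, $W_j$, $\psi$ from Lemma~\ref{lem:6}. The unit sphere of $W_j$ is compact. So, by the Hurwitz theorem, there is an $M$ such that every non-zero element of $W_j$ has at most $M$ zeros in $U$.

Let $Z^*$ be the set of $x\in Z^\circ$ for which the evaluations at the $n$ points of $F(x)$ are linearly independent on $V$. It is non-empty. Its complement is analytic, being the union of $Z\setminus Z^\circ$ and the common zero set of the forms $\hat\omega_1\wedge\dots\wedge\hat\omega_n$, $\omega_i\in V$. Let $E_j$ be the set of $x'$ for which $X_j\times\{x'\}$ does not meet $Z^*$. This is a proper analytic subset of $Z_j$, and the first claim is clear.

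Fix $x'\notin E_j$ and a point $x^0\in Z^*\cap(X_j\times\{x'\})$. The elements of $V$ vanishing at all points of $F(x^0)$ are the multiples of one form $\omega_0\ne0$. Let $y\in Y$ be such that $\omega_0(y)\ne0$. Let $\omega_1,\dots,\omega_n$ be a basis of $\{\omega\in V:\omega(y)=0\}$, and put $\Xi:=\hat\omega_1\wedge\dots\wedge\hat\omega_n$. The span of $\omega_1,\dots,\omega_n$ does not contain $\omega_0$, so $\Xi(x^0)\ne0$.

On the other hand, $\tilde\omega_1\wedge\dots\wedge\tilde\omega_n$ vanishes at every divisor containing $y$. For divisors with distinct points this holds because the matrix $[\omega_l(y_i)]$ has a zero row, and for the others it follows by continuity. So $\Xi(x)=0$ whenever $y\in F(x)$. By Lemma~\ref{lem:6}, $e^{-\psi}\Xi$ defines a non-zero element of $W_j$ along $X_j\times\{x'\}$. Consequently,
\[
\#\{t\in U:y\in F(t,x')\}\le M
\]
for all $y$ outside the discrete set $\{\omega_0=0\}$. Now \eqref{eq:val} is the area formula for the projection of the curve $\{(t,y)\in U\times Y:y\in F(t,x')\}$ to $Y$.
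\end{proof}

We say that $F$ \emph{splits locally} if there is a product of discs $U_1\times\dots\times U_n\subset Z^\circ$ on which, after renumbering the branches, each $y_j$ depends only on $x_j$.

\begin{prop}\label{prop:8}
If $Y$ carries a non-constant bounded holomorphic function $\phi$, then $F$ splits locally.
\end{prop}

\begin{proof}
Fix a product of discs $U=U_1\times\dots\times U_n\subset Z^\circ$, and a form $0\ne\omega\in A^2(Y)$ given by Lemma~\ref{lem:5}(c). We first show that some branch on $U$ depends only on $x_n$.

Put $U':=U_1\times\dots\times U_{n-1}$, and let $v=\sum_{l<n}v_l\,\partial/\partial x_l$ with constant $v_l$. Put $t_i:=(y_i^*\omega)(v)$. For $m\ge0$ the function
\[
s_m:=\widehat{\phi^m\omega}\,(v)=\sum_it_i\,\phi(y_i)^m
\]
is holomorphic near $\overline{U'}\times X_n$. The same is then true of
\begin{equation}\label{eq:hankel}
\Delta:=\det[s_{a+b}]_{a,b=0}^{n-1}=t_1\cdots t_n\prod_{i<i'}\big(\phi(y_i)-\phi(y_{i'})\big)^2 .
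\end{equation}
So $I(x_n):=\int_{U'}|\Delta(\cdot,x_n)|^{2/n}d\lambda$ is continuous and subharmonic on $X_n$.

Apply Proposition~\ref{prop:7} in each of the variables $x_1,\dots,x_{n-1}$ and use Fubini's theorem. We get a constant $C$ such that, for almost every $x_n\in X_n$ and every Borel set $B\subset Y$,
\begin{equation}\label{eq:B}
\int_{U'}\sum_{i:\,y_i\in B}|t_i|^2\,d\lambda\le C\int_B|\omega|^2 .
\end{equation}
Given $\varepsilon>0$, choose a compact set $L\subset Y$ with $\int_{Y\setminus L}|\omega|^2<\varepsilon$. The set $F^{-1}(\pi_n(L^n))$ is compact. So, if $x_n$ lies outside some compact subset of $X_n$, then at each point of $U'\times\{x_n\}$ at least one $y_i$ is not in $L$. Since $\phi$ is bounded, for such $x_n$ we have
\[
|\Delta|^2\le C'\Big(\sum_{i:\,y_i\notin L}|t_i|^2\Big)\Big(\sum_i|t_i|^2\Big)^{n-1}.
\]
By H\"older's inequality, \eqref{eq:B} and the continuity of $I$, this gives $I(x_n)\le C''\varepsilon^{1/n}$, with $C''$ independent of $\varepsilon$. Thus $I$ tends to $0$ at infinity. By the maximum principle $I\equiv0$, that is, $\Delta\equiv0$.

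The mapping $(y_1,\dots,y_n)$ is open on $U$. So neither the last product in \eqref{eq:hankel} nor any $\omega(y_i)$ vanishes identically there. Hence for every $v$ there is an $i$ with $dy_i(v)\equiv0$ on $U$. The space $\CC^{n-1}$ is not a finite union of proper subspaces, so one index $i$ serves for all $v$. This branch depends only on $x_n$.

In the same way, for each $j$ some branch on $U$ depends only on $x_j$. No branch is constant, so different $j$ give different branches.
\end{proof}

For the remaining surfaces we need a local lemma.

\begin{lemma}\label{lem:9}
Let $V$ be an $(n+2)$-dimensional space of holomorphic $1$-forms on $Y$. Suppose that on some product of discs $U\subset Z^\circ$ each $\hat\omega$, $\omega\in V$, has the form $\sum_ja_j(x_j)\,dx_j$. Then $F$ splits locally.
\end{lemma}

\begin{proof}
Shrinking $U$, we may assume that each $y_i(U)$ lies in a chart. We identify forms with their coefficients in these charts. We may also assume that, at every point of $U$ and for all $i\ne i'$, the functionals
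\begin{equation}\label{eq:fun}
\omega\mapsto\omega(y_1),\ \dots,\ \omega(y_n),\ \omega'(y_i),\ \omega'(y_{i'})
\end{equation}
are linearly independent on $V$. Indeed, on any space of holomorphic forms of dimension at least $2$, the value and the derivative at a generic point are independent, because the quotient of two independent forms is non-constant. Choosing $y_i$, $y_{i'}$ and then the other points one after another, we see that the determinant of \eqref{eq:fun} does not vanish identically on the open set $(y_1,\dots,y_n)(U)$.

For $j\ne l$ the hypothesis gives
\[
0=\frac{\partial a_j}{\partial x_l}=\sum_i\omega'(y_i)\frac{\partial y_i}{\partial x_j}\frac{\partial y_i}{\partial x_l}+\sum_i\omega(y_i)\frac{\partial^2y_i}{\partial x_j\partial x_l}.
\]
Fix a point of $U$, and let $P=[\partial y_i/\partial x_j]$ be the Jacobi matrix there. Let $V_0\subset V$ be the two-dimensional space of forms vanishing at $y_1,\dots,y_n$. For $\omega\in V_0$ put $D_\omega:=\diag(\omega'(y_1),\dots,\omega'(y_n))$. The identity above says that $P^TD_\omega P$ is diagonal.

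The functionals $\omega\mapsto\omega'(y_i)$ are pairwise independent on $V_0$. So there are $\omega,\eta\in V_0$ such that $D_\omega$ is invertible and $D_\omega^{-1}D_\eta$ has distinct eigenvalues. The matrix
\[
P^{-1}(D_\omega^{-1}D_\eta)P=(P^TD_\omega P)^{-1}(P^TD_\eta P)
\]
is diagonal. Therefore each column of $P$ is a multiple of a coordinate vector. As $P$ is invertible, it has exactly one non-zero entry in each row and column. The positions of these entries are locally constant, hence constant on $U$.
\end{proof}

\begin{prop}\label{prop:10}
If all bounded holomorphic functions on $Y$ are constant, then $F$ splits locally.
\end{prop}

\begin{proof}
Bounded holomorphic functions on $Y^n$, and hence on $S_n(Y)$, are constant. If $b\in\OO(Z)$ is bounded, then the elementary symmetric functions of its values on the fibres of $F$ are constant. So $b$ takes finitely many values and is constant. In particular, no $Z_j$ carries a non-constant bounded holomorphic function.

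Let $\omega$ be one of the forms from Lemma~\ref{lem:5}(b), and let $U$ be a disc in $X_j$. The function $a_j:=\hat\omega(\partial/\partial x_j)$ is holomorphic on $U\times Z_j$. We claim that the functions $a_j(\cdot,x')$, $x'\in Z_j\setminus E_j$, are uniformly bounded on compact subsets of $U$. By continuity this then holds for all $x'\in Z_j$, so $a_j$ does not depend on $x'$, and Lemma~\ref{lem:9} completes the proof.

If $\omega\in A^2(Y)$, then \eqref{eq:val} gives $\int_U|a_j(\cdot,x')|^2d\lambda\le nM\int_Y|\omega|^2$, and the claim follows.

Let $\omega=\partial u$, where $u$ satisfies \eqref{eq:flux}. Fix $x'\notin E_j$. Denote by $v_1(t)\le\dots\le v_n(t)$ the values of $u$ at the points of $F(t,x')$. The functions $v_i$ are continuous on $\overline U$ and locally Lipschitz off a finite set. Their sum is harmonic, and $a_j(\cdot,x')=\partial(\sum v_i)/\partial t$. Almost everywhere the pairs $(v_i,\nabla v_i)$ are a rearrangement of the pairs $(u\circ y_i,\nabla(u\circ y_i))$. So \eqref{eq:val} and \eqref{eq:flux} give
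\begin{equation}\label{eq:rho}
\int_U\rho(v_i)|\nabla v_i|^2d\lambda\le2\pi M\int_\RR\rho(s)\,ds .
\end{equation}
In particular $v_i\in W^{1,2}(U)$, since $v_i$ is bounded and finite sets are removable. Let $m_i$ be a median of $v_i$ on $U$, and put
\[
w_i:=\sgn(v_i-m_i)\big((1+|v_i-m_i|)^{1/4}-1\big).
\]
Taking $\rho(s)=\frac1{16}(1+|s-m_i|)^{-3/2}$ in \eqref{eq:rho}, we get $\int_U|\nabla w_i|^2d\lambda\le\pi M/2$. Since $0$ is a median of $w_i$, the Sobolev--Poincar\'e inequality bounds $\|w_i\|_{L^4(U)}$ in terms of $M$ alone. But $|v_i-m_i|\le(1+|w_i|)^4$. Thus the harmonic function $\sum_i(v_i-m_i)$ is bounded in $L^1(U)$ independently of $x'$. Its gradient is then bounded on compact subsets of $U$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Mappings of the stated form are proper because $\pi_n$ is. Conversely, let $F$ be proper. By Propositions~\ref{prop:8} and~\ref{prop:10},
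\begin{equation}\label{eq:loc}
F(x)=\pi_n\big(f_1(x_1),\dots,f_n(x_n)\big)
\end{equation}
on a product of discs $U_1\times\dots\times U_n$, with holomorphic $f_j:U_j\to Y$. Fix a point $x^0$ of this product. The mapping
\[
\iota:Y\ni y\mapsto\pi_n\big(y,f_2(x_2^0),\dots,f_n(x_n^0)\big)\in S_n(Y)
\]
is a biholomorphism onto a closed submanifold. The proper mapping $G:=F(\cdot,x_2^0,\dots,x_n^0)$ sends $U_1$ into $\iota(Y)$. By the identity principle $G(X_1)\subset\iota(Y)$. So $\iota^{-1}\circ G$ is a proper holomorphic extension of $f_1$ to $X_1$. The other $f_j$ extend in the same way, and then \eqref{eq:loc} holds on all of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
If $f$ is proper, then so is $S_n(f)\circ\pi_n$, and hence $S_n(f)$. Conversely, let $F$ be proper. Theorem~\ref{thm:2} applied to $F\circ\pi_n$ gives proper mappings $f_1,\dots,f_n:X\to Y$. Interchanging $x_1$ and $x_j$ and cancelling the other points, we obtain the equality of divisors
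\[
f_1(x)+f_j(x')=f_1(x')+f_j(x),\quad x,x'\in X.
\]
For fixed $x'$ and generic $x$ we have $f_1(x)\ne f_1(x')$, so $f_1(x)=f_j(x)$. Thus all the $f_j$ equal one mapping $f$, and $F=S_n(f)$. If $F$ is injective, then so is $f$, as one sees on the divisors $\pi_n(x,\dots,x)$. Being proper, $f$ is then biholomorphic. The converse is obvious.
\end{proof}

\section{The punctured sphere}

Here we show that \eqref{eq:star} is sharp in genus zero, for every $n$.

\begin{proof}[Proof of Theorem~\ref{thm:3} for $g=0$]
Let $Y=\PP^1\setminus A$, where $\#A=k\le n+2$. Identify $S_n(\PP^1)$ with the projective space $\PP^n$ of binary forms of degree $n$. Then $S_n(Y)$ is the complement of the hyperplanes $\Pi_a$, $a\in A$, where $\Pi_a$ consists of the forms vanishing at $a$. These hyperplanes are in general position.

Let $k\le n+1$. Enlarge $A$ to a set $A'$ of $n+1$ points, and use the values at these points as homogeneous coordinates. The diagonal matrices preserve $S_n(Y)$ and act transitively on $S_n(\PP^1\setminus A')$. One of them therefore sends a divisor $\pi_n(y,\dots,y)$ to a divisor with distinct points. Such an automorphism is not induced.

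Let $k=n+2$. Every permutation of $n+2$ hyperplanes in general position is realized by a projective transformation, which restricts to an automorphism of $S_n(Y)$. If this automorphism equals $S_n(f)$, then $f$ is an automorphism of $Y$, hence a M\"obius transformation, and $\Pi_a$ is mapped to $\Pi_{f(a)}$. So it is enough to see that some permutation of $A$ is not realized by a M\"obius transformation. Since $k\ge4$, we may assume that $A$ contains four distinct points $0,1,\infty,\mu$. The transposition of $0$ and $\infty$ requires $\mu=1/\mu$. The transposition of $0$ and $1$ requires $\mu=1-\mu$. These equations are incompatible.
\end{proof}

\section{Punctured surfaces of positive genus}

Let $Y=R\setminus A$, where $R$ is compact of genus $g\ge1$ and $A=\{a_1,\dots,a_k\}$. Put $p:=2g+k-1$. We shall map $S_n(Y)$ to a Stein manifold of dimension $p$ so that the fibres are affine spaces, and then translate along the fibres. For $g=k=1$ this Stein manifold is Serre's example of a non-affine algebraic structure on $(\CC^*)^2$ (see \cite[Ch.~VI]{Har}). For singular curves and their Picard groups we refer to \cite[Ch.~IV]{Ser} and \cite{Kle}.

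\begin{lemma}\label{lem:11}
There are an irreducible reduced projective curve $C$ of arithmetic genus $p$ and a point $o\in C$ such that $C\setminus\{o\}=Y$ and $\Pic^0(C)$ is biholomorphic to $(\CC^*)^p$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the Weierstrass semigroup of $R$ at $a_1$. It omits exactly $g$ positive integers, the gaps. If a non-zero holomorphic $1$-form on $R$ has order $l-1$ at $a_1$, then $l$ is a gap. Fix a meromorphic function $z$ on $R$ with a simple zero at $a_1$.

Let $C$ be obtained from $R$ by gluing the points of $A$ into one point $o$. As $\OO_{C,o}$ take the germs along $A$ which have the same value at all points of $A$, and whose Taylor series at $a_1$ contain only the powers $z^l$ with $l\in\Gamma$. Since $\Gamma$ is a semigroup, this is a local ring. Its codimension in the ring of all germs along $A$ is $(k-1)+g$. Hence $\dim H^1(C,\OO)=g+(k-1)+g=p$. The group $H^1(C,\ZZ)$ is free of rank $2g+k-1=p$ as well.

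The natural mapping $H^1(C,\CC)\to H^1(C,\OO)$ is injective. Indeed, a class in its kernel is given by constant differences $f_\alpha-f_\beta$ of local sections of $\OO_C$. The forms $df_\alpha$ glue to a holomorphic form on $R$. If this form were not zero, the first non-constant term of $f_\alpha$ at $a_1$ would be $z^l$ with $l$ a gap, which is impossible. So the $f_\alpha$ are locally constant, and the class is zero.

The mapping is therefore an isomorphism. The exponential sequence now gives $\Pic^0(C)=H^1(C,\OO)/H^1(C,\ZZ)\cong\CC^p/\ZZ^p\cong(\CC^*)^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:3} for $g\ge1$]
We have $n\ge p+1$. By Lemma~\ref{lem:11} the manifold $J:=\Pic^n(C)$ is Stein. Let $\cP$ be a Poincar\'e line bundle on $J\times C$, so that its restriction $\cP_L$ to $\{L\}\times C$ represents $L$. After tensoring with a line bundle from $J$ we may assume that $\cP$ is trivial on $J\times\{o\}$, and we fix a trivialization there.

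Let $\alpha:S_n(Y)\to J$ be the Abel mapping $D\mapsto\OO_C(D)$. The bundle $\cP_{\alpha(D)}$ has exactly one section $s_D$ with divisor $D$ and $s_D(o)=1$. By the universal property of $\cP$, it depends holomorphically on $D$. Conversely, a section of $\cP_L$ with value $1$ at $o$ has a divisor of degree $n$ supported in $Y$. So $D\mapsto(\alpha(D),s_D)$ is a bijection
\[
S_n(Y)\to\{(L,s):L\in J,\ s\in H^0(C,\cP_L),\ s(o)=1\}.
\]

Consider the sheaf of sections of $\cP$ vanishing on $J\times\{o\}$. Its direct image on $J$ is coherent. By the Riemann--Roch theorem, the generic rank of this direct image is at least $(n-p+1)-1\ge1$. By Cartan's Theorem~A, $\cP$ has a holomorphic section $\tau\not\equiv0$ on $J\times C$ which vanishes on $J\times\{o\}$. For $t\in\CC$ define
\[
\Phi_t(L,s):=\big(L,\ s+t\,\tau(L,\cdot)\big).
\]
Thus $\Phi_t(D)$ is the divisor of $s_D+t\,\tau(\alpha(D),\cdot)$, and it depends holomorphically on $D$. Since $\Phi_t\circ\Phi_{t'}=\Phi_{t+t'}$, each $\Phi_t$ is an automorphism of $S_n(Y)$.

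The differential of $\alpha$ at $D$ is the connecting mapping $H^0(\OO_D(D))\to H^1(C,\OO)$, whose cokernel is $H^1(C,\OO(D))$. By duality this cokernel vanishes for generic $D$, because $n\ge p$. So the image of $\alpha$ has interior points, and $\tau(\alpha(D),\cdot)\not\equiv0$ for some $D$. For this $D$ the points $\Phi_t(D)$, $t\in\CC$, are pairwise distinct. An induced automorphism of $S_n(Y)$ comes from an automorphism of $Y$, and $Y$ has only finitely many automorphisms. Hence all but finitely many $\Phi_t$ are not induced.
\end{proof}

\begin{remark}
The construction needs $n>p$, and $p$ is the first Betti number of $Y$. We do not know whether, for $g\ge1$, Theorems~\ref{thm:1} and~\ref{thm:2} remain true for all $n\le p$.
\end{remark}

\section{The spectral domains}

For a domain $D\subset\CC$ let $\Omega_n(D)$ be the set of $n\times n$ matrices whose spectrum $\sigma(W)$ lies in $D$. Let $\Psi:\Omega_n(D)\to S_n(D)$ assign to a matrix its eigenvalues, counted with multiplicities. The following result was proved in \cite{EZ} for $D=G=\DD$.

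\begin{theorem}
Let $D,G\subset\CC$ be domains, $n\ge2$, and $\#(\CC\setminus G)\ge2n$. If $F:\Omega_n(D)\to\Omega_n(G)$ is proper and holomorphic, then there is a proper holomorphic function $f:D\to G$ with $\Psi\circ F=S_n(f)\circ\Psi$. In particular, $\sigma(F(W))=f(\sigma(W))$ for all $W\in\Omega_n(D)$.
\end{theorem}

\begin{proof}
By \cite{Zwo}, $S_n(G)$ is Kobayashi hyperbolic when $\#(\CC\setminus G)\ge2n$. Triangularization shows that every matrix can be joined, by an entire curve in its fibre of $\Psi$, to the diagonal matrix of its eigenvalues taken in any order (cf.\ \cite[Lemma~13]{EZ}). So $\Psi\circ F$ is constant on the fibres of $\Psi$. Let $c$ denote the holomorphic section of $\Psi$ given by companion matrices. Then $\tilde F:=\Psi\circ F\circ c$ is holomorphic and $\tilde F\circ\Psi=\Psi\circ F$.

Each fibre of $\Psi$ is the closure of the similarity class of a companion matrix, so it is irreducible of dimension $n^2-n$. The mapping $F$ is proper with finite fibres. By Remmert's theorem it therefore maps $\Psi^{-1}(z)$ onto $\Psi^{-1}(\tilde F(z))$ for every $z\in S_n(D)$. Consequently, for a compact set $K\subset S_n(G)$, the set $\tilde F^{-1}(K)=\Psi(F^{-1}(c(K)))$ is compact. Thus $\tilde F$ is proper. Since $2n\ge n+2$, the domain $G$ satisfies \eqref{eq:star}, and Theorem~\ref{thm:1} applies.
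\end{proof}

\end{document}
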